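\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\large\bf On the Flavor Dependence of the Deconfinement Temperature\\ and the Global Stability of Holographic Thermal QCD}\\[6pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the type IIB conifold dual of large-$N$ thermal QCD at leading order in $g_sM^2/N$, with probe $D7$-branes of Ouyang parameter $\mu$. The flavor dependence of the deconfinement temperature is derived from the $D7$-brane free energy, minimized over embeddings. At fixed infrared cut-off $r_0$ and to first order in $g_sN_f$, it is $T_c=T_0[1-\frac{3g_sN_f}{32\pi}G(\xi)]$, with $\xi=|\mu|^2/r_0^3$. We prove that $G(0)=0$, that $G>0$ for every non-zero quark mass, with explicit upper and lower bounds, and that a baryon chemical potential cannot raise $T_c$. Among radial graphs with the symmetry of Ouyang's embedding we determine both limits exactly: $G\sim0.6075\,\xi\ln(1/\xi)$ for light quarks, with a closed-form coefficient, and $G\sim\frac{9}{98}\xi^{-4/3}$ for heavy quarks. For the theory on $S^3$, which needs no infrared cut-off, the inequality is reversed. We also establish global stability statements. The massless embedding minimizes the grand potential among all homogeneous and isotropic abelian configurations, at every temperature and chemical potential. At zero density the pressure is convex in $T^4$ for every mass, so that $c_s^2\le1/3$. Finally, the $D7$-brane vector meson spectrum implies $T_c<0.2\,m_\rho$.
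\end{abstract}

\section{Introduction and Motivation}

Lattice computations show that dynamical quarks lower the deconfinement temperature of QCD \cite{KLP}. A string dual with fundamental matter should either derive this behavior or show where it fails. A natural place to ask is the type IIB model of \cite{Mia}, whose quarks come from $D7$-branes in Ouyang's embedding \cite{Ouyang}, taken in the MQGP limit of \cite{MQGP}.

Sil and Misra \cite{SM} computed $T_c$ in this model from a Hawking-Page transition with an infrared cut-off $r_0$, following Herzog \cite{Herzog}. They reported $T_c=175$--$190$ MeV for $N_f=3$, together with thermodynamical stability. Their analysis leaves three questions open.
\begin{itemize}
\item The $D7$-brane free energy does not enter their comparison of the two phases. The $N_f$ dependence comes from identifying an integration constant with $m_\rho$, and its sign is chosen to agree with the lattice. What sign does the brane action give?
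\item The holomorphic embedding is retained in the black hole, where it does not solve the equations of motion for $\mu\ne0$. Stability is tested through the signs of two derivatives. What is true of the embedding that minimizes the free energy?
\item Which values of $T_c/m_\rho$ are possible when $m_\rho$ is computed from the brane spectrum?
\end{itemize}

Later work on the model added corrections in $1/N$ \cite{SM2} and obtained $T_c$ from the eleven-dimensional action with ${\cal O}(R^4)$ terms \cite{McTEQ}. In bottom-up hard wall models, a probe scalar with a given chiral condensate lowers $T_c$ \cite{KLNPS}, while a numerical treatment with back-reaction gives the opposite trend \cite{KMS}. For massless flavors in the Witten-Sakai-Sugimoto model the trend depends on which scale is held fixed \cite{BC}. To our knowledge, the sign has not been proved for all quark masses in a brane construction, and the thermal free energy of the massive Ouyang brane has not been obtained. The difficulty is that this brane has only a $U(1)^2$ symmetry, so its shape obeys a non-linear partial differential equation.

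We avoid solving that equation by using the enclosed five-dimensional volume as the radial coordinate. Each background then enters the brane action through one function, and backgrounds can be compared point by point. The {\bf main results}, section by section, are as follows.

\begin{itemize}
\item {\bf [Section 3] Global stability}

At every temperature and chemical potential, the massless embedding is the global minimum of the grand potential among homogeneous and isotropic abelian configurations. Their shape, topology and internal flux are arbitrary. Stability of such states has previously been studied through linear fluctuations, for instance in \cite{Ammon}.

For every mass, the minimal free energy at zero density is concave in $T^4$, and hence $c_s^2\le1/3$. This bound was observed numerically for $D3/D7$ in \cite{MMT} and derived at high temperature for scalar models in \cite{HS,CCN}.

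\item {\bf [Section 4] Dependence of $T_c$ on $N_f$, the quark mass and the chemical potential}

With $T_0=2^{1/4}r_0/\pi L^2$ and $\xi=|\mu|^2/r_0^3$,
\begin{equation}\label{main}
T_c=T_0\left[1-\frac{3g_sN_f}{32\pi}\,G(\xi)+{\cal O}\big((g_sN_f)^2\big)\right],
\end{equation}
where $G(0)=0$ and
\begin{equation}\label{bounds}
\begin{aligned}
\tfrac{3}{14}\,\xi\ln\tfrac1\xi+\tfrac{9}{98}\,\xi\ &\le\ G\ \le\ \xi\ln\tfrac1\xi+\xi &&(0<\xi\le1),\\
\tfrac{9}{98}\,\xi^{-4/3}\ &\le\ G\ \le\ 1 &&(\xi\ge1).
\end{aligned}
\end{equation}
Let $G_{\rm gr}$ be the same quantity when the minimization is restricted to $U(1)^2$-invariant radial graphs with fixed $\arg z_1$. It also obeys (\ref{bounds}), and
\begin{equation}\label{limits}
\begin{aligned}
G_{\rm gr}&=(1-c_*+o(1))\,\xi\ln\tfrac1\xi &&(\xi\to0),\\
G_{\rm gr}&=\tfrac{9}{98}\,\xi^{-4/3}\,(1+o(1)) &&(\xi\to\infty),
\end{aligned}
\end{equation}
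with
\begin{equation}\label{cstar}
c_*=\frac{2^{15/4}}{3}\,\frac{\Gamma(\frac58)\Gamma(\frac78)}{\Gamma(\frac18)\Gamma(\frac38)}\approx0.3925 .
\end{equation}
A chemical potential cannot raise $T_c$. On $S^3$, at zero density, flavors cannot lower the transition temperature.

\item {\bf [Section 5] The lightest vector meson}

For every $\mu$ one has $m_\rho\ge1.9\,r_0/L^2$, and so $T_c<0.2\,m_\rho$.
\end{itemize}

Throughout, the branes are probes: their action is evaluated on the unflavored backgrounds, which requires $g_sN_f\ll1$. As in the Hawking-Page computation of \cite{SM}, we drop terms of order $g_sM^2/N$ and model confinement by a wall, whose position we hold fixed. Equation (\ref{main}) refers to this prescription and does not include the back-reaction of the wall. The results of Section {\bf 3} and those on $S^3$ involve no wall.

Two of our tools have precedents. Calibrations are due to Harvey and Lawson \cite{HL}, and have been used without supersymmetry in \cite{MT} and, for $D3$-brane defects in black hole backgrounds, in \cite{Ma}. The comparison of geometries at equal volume is modelled on isoperimetric comparison arguments such as Bray's \cite{Bray}.

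Section {\bf 2} sets up the variational problem, Sections {\bf 3}--{\bf 5} contain the derivations, and Section {\bf 6} is a summary. The limits (\ref{limits}) are proved in two appendices.

\section{Background - A Review}

\subsection{The Two Phases}

We set $L=1$. The background of \cite{Mia} reduces to
\begin{equation}
ds^2=-\ell^2dt^2+r^2d\vec x^{\,2}+du^2+ds_X^2,\qquad du=\frac{dr}{\ell},\qquad \ell^2=r^2-\frac{r_h^4}{r^2},
\end{equation}
with $X=T^{1,1}$, a constant dilaton, and $e^u/r\to1$ at infinity. The deconfined phase has $T=r_h/\pi$. The confined phase has $r_h=0$ and $r\ge r_0$.

Define
\begin{equation}
A=\ell r^3,\qquad dV=4A\,du=4r^3dr,\qquad \tau=\tfrac12r_h^4,
\end{equation}
with $V=0$ at the horizon or at the wall. Then
\begin{equation}\label{profiles}
A_{\rm bh}^2=V^2+2\tau V,\qquad A_{\rm wall}=V+r_0^4 .
\end{equation}
In both cases $A\ge V$. The constant $v_0=\lim_{u\to\infty}(e^{4u}-V)$ equals $\tau$ for the black hole and $r_0^4$ for the wall. In the black hole we also use $Y=V+\tau$. With $e^{4u_h}=\tau/2$,
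\begin{equation}\label{YA}
Y=\tau\cosh4(u-u_h),\qquad A=\tau\sinh4(u-u_h),\qquad Y-A=\tfrac12\tau^2e^{-4u}\le\tau .
\end{equation}

For $r_h>r_0$, the gravitational free energy density of the black hole exceeds that of the confined phase by \cite{Herzog,SM}
\begin{equation}\label{grav}
\frac{{\rm Vol}(X)}{\kappa_{10}^2}\,(r_0^4-\tau),\qquad {\rm Vol}(X)=\frac{16\pi^3}{27}.
\end{equation}
This vanishes at $\tau=r_0^4$, that is at $T=T_0$.

\subsection{The Ouyang Embedding}

The metric on $X$ is $\eta^2+\frac16\sum_i(d\theta_i^2+\sin^2\theta_i\,d\phi_i^2)$, where
\[
\eta=\tfrac13\Big(d\psi+\sum_i\cos\theta_i\,d\phi_i\Big),\qquad \omega=\tfrac12d\eta .
\]
The form $\omega$ is the transverse K\"ahler form. Ouyang's holomorphic surface $H_\mu$ is
\begin{equation}
z_1\equiv r^{3/2}e^{\frac i2(\psi-\phi_1-\phi_2)}\sin\tfrac{\theta_1}{2}\sin\tfrac{\theta_2}{2}=\mu .
\end{equation}
For $\mu=0$ it is the union of the two cones $\theta_1=0$ and $\theta_2=0$. For $\mu\neq0$, put $a=\sin^2\frac{\theta_1}2$, $b=\sin^2\frac{\theta_2}2$ and $s=ab$. Then $H_\mu$ is the graph $\ln r=u_0$ over $S^2\times S^2$, with
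\begin{equation}
u_0=\tfrac13\ln\frac{|\mu|^2}{s},\qquad Y_0\equiv e^{4u_0}=|\mu|^{8/3}s^{-4/3}.
\end{equation}

On the base, $|\nabla u|^2=6a(1-a)u_a^2+6b(1-b)u_b^2$. After integration over $\phi_{1,2}$ the volume form $\omega^2/2$ becomes $\frac{4\pi^2}{9}\,da\,db$. We write
\begin{equation}
\sigma^2=|\nabla u_0|^2=\frac23\left(\frac{1-a}{a}+\frac{1-b}{b}\right),\qquad \kappa^2=1+\sigma^2 .
\end{equation}

The measure $da\,db$ gives $s$ the distribution $\ln(1/s)\,ds$. The region $ab>s$ therefore has area
\[
\Theta(s)=1-s+s\ln s\quad(s\le1),\qquad \Theta(s)=0\quad(s\ge1).
\]
The same function counts the active smeared flavors in \cite{BCP}. By Stokes' theorem, $\eta\wedge\omega$ integrates to $\frac{16\pi^2}{9}\Theta(s)$ over the section $ab=s$ of $H_\mu$. Hence the volume of $H_\mu\cap\{r<\Lambda\}$ in the conifold metric is $\frac{4\pi^2}{9}\Lambda^4\Theta(|\mu|^2/\Lambda^3)$.

\subsection{The $D7$-Brane Free Energy}

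We consider $N_f$ coincident branes with an abelian gauge field. The configurations are static, and homogeneous and isotropic along $\mathbb R^3$. The branes wrap an oriented Lipschitz four-surface $\Sigma\subset[0,\infty)_V\times X$, of any topology, whose boundary lies in $V=0$.

The quark mass is fixed by the behavior of $\Sigma$ outside a compact set. For $\mu=0$ we require it to coincide there with $H_0$. For $\mu\ne0$ we require
\begin{equation}\label{end}
\arg z_1=\arg\mu,\qquad V=Y_0+g(u_0),\qquad g\ \text{and}\ g'\ \text{bounded}.
\end{equation}
The compact set is arbitrary, so an embedding with a condensate is reached by cutting off its normalizable tail further and further out. {\it This class of surfaces is the same in both phases and at all temperatures.}

Give $[0,\infty)\times X$ the fixed metric $dV^2/16+ds_X^2$, and let $d\upsilon$ be the induced volume element on $\Sigma$. Let $P$ and $Q$ be the norms of the parts of the unit tangent four-vector with and without a leg along $V$. If $d{\rm vol}$ is the volume element induced by $du^2+ds_X^2$, the DBI density without gauge fields is
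\begin{equation}\label{DBI}
A\,d{\rm vol}=\sqrt{P^2+A^2Q^2}\;d\upsilon .
\end{equation}

We measure free energy densities in units of $\frac{4\pi^2}{9}N_fT_7$. We cut off the integral at $u=\ln\Lambda$ and subtract the supersymmetric value, which is the volume of $H_\mu\cap\{r<\Lambda\}$. Introduce the exact form
\begin{equation}
\Phi=\tfrac14\,d(V\,\eta\wedge\omega)=\tfrac14\,dV\wedge\eta\wedge\omega+\tfrac12V\omega^2 .
\end{equation}
In its integral over $\Sigma$ there is no boundary term from $V=0$, and the cut-off gives $\frac{4\pi^2}{9}V\,\Theta(s)$. By (\ref{end}), at the cut-off $s=|\mu|^2\Lambda^{-3}(1+{\cal O}(\Lambda^{-4}))$. The renormalized free energy is therefore
\begin{equation}\label{F}
F(\Sigma)=\frac{9}{4\pi^2}\int_\Sigma\left(\sqrt{P^2+A^2Q^2}\,d\upsilon-\Phi\right)-v_0 .
\end{equation}
We write $F(\tau)=\inf_\Sigma F(\Sigma)$ for the black hole.

A {\it radial graph} is a surface with $\arg z_1=\arg\mu$ and $V=V(a,b)$ locally Lipschitz. On it $\eta=\frac23[(1-a)d\phi_1+(1-b)d\phi_2]$, which has norm $\sigma$ on the base and is orthogonal to $du$. Thus $d{\rm vol}=\kappa\sqrt{1+|\nabla u|^2}\,\omega^2/2$ and $du\wedge\eta\wedge\omega=\nabla u\cdot\nabla u_0\,\omega^2/2$. Equation (\ref{F}) becomes
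\begin{equation}\label{graph}
F=\int{\cal L}\,da\,db-v_0,\qquad {\cal L}=A\,{\cal E}+A-V,
\end{equation}
where, by the Cauchy-Schwarz inequality,
\[
{\cal E}=\kappa\sqrt{1+|\nabla u|^2}-1-\nabla u\cdot\nabla u_0\ \ge\ 0 .
\]
Suppose $\nabla u=q\nabla u_0$ with $q>0$, and put $\sigma=\sinh\alpha_0$ and $q\sigma=\sinh\alpha$. Then ${\cal E}=\cosh(\alpha-\alpha_0)-1$ and $|\alpha-\alpha_0|\le|\ln q|$, so
\begin{equation}\label{Eq}
{\cal E}\le\frac{(q-1)^2}{2q}.
\end{equation}
On the end (\ref{end}) one has $q-1={\cal O}(1/Y_0)$, so (\ref{F}) converges.

A chemical potential $\mu_C$ is introduced through $\Psi=2\pi\alpha'A_t$. This field vanishes where $\Sigma$ meets the horizon and tends to $\hat\mu_C=2\pi\alpha'\mu_C$ at infinity. It replaces the induced metric $\gamma$ on $\Sigma$ by $\tilde\gamma=\gamma-d\Psi^2/\ell^2$, and the Gauss law maximizes over it. The grand potential is thus
\begin{equation}\label{Omega}
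\Omega(\Sigma)=F(\Sigma)-\inf_\Psi\frac{9}{4\pi^2}\int_\Sigma A\left(1-\sqrt{1-|d\Psi|^2/\ell^2}\right)d{\rm vol}.
\end{equation}
In the confined phase no charge can pass through the wall, so $\Psi$ is constant and $\Omega=F$.

A flux ${\cal F}$ along $\Sigma$ does not lower these quantities. For a positive four-dimensional metric $\tilde\gamma$, skew-diagonalizing ${\cal F}$ gives
\[
\sqrt{\det(\tilde\gamma+{\cal F})}\ge\sqrt{\det\tilde\gamma}+|{\rm Pf}\,{\cal F}| .
\]
The Wess-Zumino term, with $C_4=V\,dt\wedge d^3x$, is at least $-V|{\rm Pf}\,{\cal F}|$. The flux therefore adds at least $(A-V)|{\rm Pf}\,{\cal F}|\ge0$ to the density, for every $\Psi$. We set it to zero from now on.

\section{Global Thermodynamical Stability}

We first bound the DBI density below by an exact form. We then apply this bound at finite density, and finally study the temperature dependence.

\subsection{A Calibration at Finite Temperature}

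Let $0<n(V)\le1$ and $U(V)=\int_0^Vn\,dV'$, so that $U\le V\le A$. Put $\Phi_U=\frac14d(U\,\eta\wedge\omega)$. We claim that on every $\Sigma$
\begin{equation}\label{cal}
\Phi_U\le\sqrt{n^2P^2+A^2Q^2}\;d\upsilon .
\end{equation}

For $V>0$, set $e^0=n\,dV/4A$ and $k=U/A\in[0,1]$. The right side of (\ref{cal}) is $A$ times the volume element of the metric $(e^0)^2+ds_X^2$, and
\begin{equation}
\frac{\Phi_U}{A}=k\,\frac{(e^0\wedge\eta+\omega)^2}{2}+(1-k)\,e^0\wedge\eta\wedge\omega .
\end{equation}
By Wirtinger's inequality \cite{HL}, the form multiplying $k$ is at most $1$ on a unit simple four-vector. The form $\eta\wedge\omega$ is dual to $\omega$ on $X$, so it is at most $1$ on unit simple three-vectors. The form multiplying $1-k$ is therefore at most the norm of the part of the four-vector with a leg along $e^0$, which is at most $1$. This proves (\ref{cal}) for $V>0$, and the case $V=0$ follows by continuity.

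In the black hole $k<1$ for $V>0$, so equality forces $Q=0$. Equality does hold on $H_0$, because $\eta\wedge\omega$ is the volume form of its link. Taking $n=1$ in (\ref{cal}) and using (\ref{F}),
\begin{equation}\label{lower}
F(\tau)\ge-\tau ,\qquad\text{with equality for }\mu=0 .
\end{equation}

\subsection{Finite Baryon Density}

On $H_0$ the Gauss law has the well-known solution \cite{KMMMT,Big}
\begin{equation}
\Psi_0(r)=\int_{r_h}^r\frac{d}{\sqrt{r'^6+d^2}}\,dr',\qquad \Psi_0(\infty)=\hat\mu_C .
\end{equation}
The second equation fixes the constant $d$ uniquely. The functional of $\Psi$ in (\ref{Omega}) is convex, so this solution attains the infimum on $H_0$.

Now let $\Sigma$ be arbitrary, with any $\mu$, and use the restriction of $\Psi_0(r)$ to $\Sigma$ as a trial field. Put
\[
n=\sqrt{1-\Psi_0'^2}=\frac{r^3}{\sqrt{r^6+d^2}} .
\]
On $\Sigma$ we have $|d\Psi_0|^2/\ell^2=(1-n^2)P^2/(P^2+A^2Q^2)$. The DBI density in the trial field is thus exactly the right side of (\ref{cal}). Integrating $\Phi_U$ by Stokes' theorem gives
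\begin{equation}\label{Omin}
\Omega(\Sigma)\ \ge\ -\tau-\int_0^\infty(1-n)\,dV\ =\ \Omega(H_0).
\end{equation}
Equality requires $\Sigma$ to be radial outside the horizon.

Hence, {\bf for massless quarks, the conical embedding is the unique global minimum of the grand potential at every $T>0$ and $\mu_C$, and a quark mass never increases the pressure above its massless value.} The massless statement uses only the forms $\eta$ and $\omega$. It therefore holds for a holomorphic cone in any three-dimensional Calabi-Yau cone, including the $D3/D7$ system on $S^5$.

The infimum in (\ref{Omega}) is a convex, even, non-negative function of $\mu_C$ that vanishes at zero. Consequently, for every mass, {\bf $\inf_\Sigma\Omega$ is concave in $\mu_C$ and non-increasing in $|\mu_C|$.}

\subsection{Convexity of the Pressure in $T^4$}

Set $\mu_C=0$ and fix $\Sigma$. By (\ref{profiles}), $A^2$ is an affine function of $\tau$, while $P$, $Q$, $d\upsilon$ and $\Phi$ are independent of $\tau$. So (\ref{F}) is concave in $\tau$. The class of surfaces is independent of $\tau$, and an infimum of concave functions is concave. Thus {\bf $F(\tau)$ is concave for every quark mass.}

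The trial surface $u=u_0$ gives $F(\tau)\le0$, since $A\le e^{4u}$. With (\ref{lower}) this shows that $F(0^+)=0$. Concavity and $-\tau\le F\le0$ then imply that $F/\tau$ is non-increasing and that
\begin{equation}\label{slope}
-1\le\frac{dF}{d\tau}\le0 ,
\end{equation}
with one-sided derivatives at any kink.

To combine this with gravity, use $T_7\kappa_{10}^2=g_s/2$. The ratio of the brane unit to the prefactor in (\ref{grav}) is
\begin{equation}
\gamma_f=\frac{4\pi^2}{9}\,N_fT_7\,\frac{\kappa_{10}^2}{{\rm Vol}(X)}=\frac{3g_sN_f}{8\pi}.
\end{equation}
The total pressure $p\propto\tau-\gamma_fF(\tau)$ is an increasing convex function of $\tau\propto T^4$. The entropy density ${\cal S}\propto T^3\,dp/d\tau$ is positive, and ${\cal S}/T^3$ is non-decreasing, including across first order transitions of the brane. Wherever the derivatives exist,
\begin{equation}
c_V\ge3{\cal S}>0,\qquad 0<c_s^2=\frac{\cal S}{c_V}\le\frac13,\qquad \epsilon-3p\propto\tau\frac{dp}{d\tau}-p\ge0 .
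\end{equation}

Finally, rescaling $V$ gives $F(\tau;\mu)=|\mu|^{8/3}F(\tau|\mu|^{-8/3};1)$. Since $F/\tau$ is non-increasing, the pressure is non-increasing in $|\mu|$.

\section{The Deconfinement Temperature in the Presence of Flavors}

The calculation has three steps.
\begin{enumerate}
\item We compare the action of one and the same surface $\Sigma$ in the two phases at $T=T_0$.
\item We add the branes to (\ref{grav}) and obtain the shift of $T_c$.
\item We include the chemical potential, and repeat the comparison on $S^3$.
\end{enumerate}

\subsection{Comparison of the Two Phases}

At $\tau=r_0^4$ the constants $v_0$ of the two phases agree, and (\ref{profiles}) gives
\begin{equation}\label{key}
A_{\rm bh}^2=A_{\rm wall}^2-\tau^2 .
\end{equation}
By (\ref{F}), {\bf at $T_0$ every surface has at most the same free energy in the black hole as in the confined phase, and strictly less unless it is radial.} A surface ending on the wall is carried to one ending on the horizon. The weak inequality between the minimal free energies therefore holds whatever constraint is imposed on the boundary of $\Sigma$ at the wall.

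For explicit bounds we take the confined brane to be $H_\mu$ cut off at $r_0$. By Wirtinger's inequality it has the least action among surfaces with its boundary. It is the graph $V=Y_0-r_0^4$ over $s\le\xi$. On it ${\cal E}=0$ and $A-V=r_0^4$, so
\begin{equation}
F_{\rm wall}=-r_0^4\,\Theta(\xi).
\end{equation}
Define
\begin{equation}\label{Gdef}
G(\xi)=\frac{F_{\rm wall}-F(r_0^4)}{r_0^4}.
\end{equation}
The bound (\ref{lower}) gives $G\le1-\Theta(\xi)$ and $G(0)=0$. These are the upper bounds in (\ref{bounds}).

For the lower bounds, use the same graph as a trial surface in the black hole. Its DBI density per unit $da\,db$ is $\kappa^2Y_0$ in the confined phase. By (\ref{key}), in the black hole it is
\begin{equation}
\kappa\sqrt{\kappa^2Y_0^2-\tau^2}\ \le\ \kappa^2Y_0-\frac{\tau^2}{2Y_0}.
\end{equation}
Since $Y_0=\tau(\xi/s)^{4/3}$,
\begin{equation}\label{Glow}
G\ \ge\ \frac{\xi^{-4/3}}{2}\int_0^{\min(1,\xi)}s^{4/3}\ln\frac1s\,ds .
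\end{equation}
The integral up to $y$ equals $y^{7/3}(\frac37\ln\frac1y+\frac9{49})$. This gives the lower bounds in (\ref{bounds}).

The trial surface is a radial graph, so (\ref{bounds}) also holds for $G_{\rm gr}\le G$. Appendices {\bf A} and {\bf B} prove the limits (\ref{limits}).

\subsection{The Shift of $T_c$}

Including the branes, the free energy difference between the phases is proportional to
\begin{equation}\label{total}
r_0^4-\tau+\gamma_f\big(F(\tau)-F_{\rm wall}\big).
\end{equation}
By (\ref{slope}) this is strictly decreasing in $\tau$, so it has a single zero $\tau_c$. From (\ref{lower}), $\tau_c\ge r_0^4/(1+\gamma_f)$, so the condition $r_h>r_0$ holds for $\gamma_f<1$.

For $\mu\ne0$ we have $G>0$, and hence $\tau_c<r_0^4$. It follows that $F(\tau_c)-F_{\rm wall}<0$, so any increase of $\gamma_f$ makes (\ref{total}) negative at the old value of $\tau_c$. Thus {\bf $T_c$ strictly decreases with $N_f$ for every non-zero quark mass.} For $\mu=0$ it equals $T_0$.

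Because $F$ is Lipschitz, $\tau_c=r_0^4(1-\gamma_fG+{\cal O}(\gamma_f^2))$. Using $T\propto\tau^{1/4}$ we obtain (\ref{main}). The same argument applies within the class of radial graphs, with $G_{\rm gr}$ in place of $G$.

For light quarks, (\ref{bounds}) shows that {\bf the shift is of order $|\mu|^2\ln(1/|\mu|)$, and is not analytic in $|\mu|^2$.} The logarithm comes from the neighborhood of $a=b=0$, where the two branches of the massless brane intersect.

\subsection{Chemical Potential}

By Section {\bf 3.2}, at each temperature the grand potential of the deconfined phase is non-increasing in $|\mu_C|$, while that of the confined phase is constant. So {\bf for every mass, the temperature above which the black hole dominates is non-increasing in $|\mu_C|$.}

For $\mu=0$ the minimum is given exactly by (\ref{Omin}). For small $d$ one has $\hat\mu_C\simeq d/2r_h^2$ and $\int(1-n)dV\simeq4r_h^2\hat\mu_C^2$. Restoring $L^4=\frac{27}{4}\pi g_sN\alpha'^2$, we find at first order in $N_f$
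\begin{equation}
\frac{T_c}{T_0}=1-\frac{\gamma_f}{4r_0^4}\int_0^\infty(1-n)\,dV=1-\frac{4}{9\pi^2}\frac{N_f}{N}\frac{\mu_C^2}{T_0^2}+{\cal O}(\mu_C^4).
\end{equation}
The quadratic term corresponds to the susceptibility $\frac34N_fNT^2$, in agreement with \cite{Big}.

\subsection{The Theory on $S^3$}

On a unit three-sphere the Hawking-Page transition occurs between two smooth solutions \cite{Witten}. Probe $D7$-branes in these backgrounds were studied numerically for $X=S^5$ in \cite{KO}. Now
\[
\ell^2=1+r^2-\frac{r_h^2(1+r_h^2)}{r^2},\qquad V=r^4-r_h^4,
\]
and the transition is at $r_h=1$. There,
\begin{equation}
A_{\rm AdS}^2=V^2+V^{3/2},\qquad A_{\rm bh}^2=V^2+(V+1)^{3/2}-1\ \ge\ A_{\rm AdS}^2 .
\end{equation}

The integral in (\ref{F}) still converges, because ${\cal L}={\cal O}(s^{-2/3})$ on the end. Integrating $du=dr/\ell$ shows that at equal $u$ one has $r_{\rm bh}^4=r_{\rm AdS}^4+1+{\cal O}(r^{-2})$. The two values of $V$ at the cut-off thus differ by ${\cal O}(\Lambda^{-2})$, and the boundary terms cancel between the phases.

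Every surface therefore has at least as much free energy in the black hole as in thermal AdS. For $\mu=0$, (\ref{cal}) shows that $H_0$ is the minimum in both, with equal values. Hence {\bf on $S^3$, at zero density and first order in $N_f$, flavors of any mass cannot lower the transition temperature, and massless flavors leave it unchanged.}

In both settings the branes favor the phase with the smaller $A$ at equal $V$.

\section{The Lightest Vector Meson and $T_c$}

The transverse vector mesons of the confined phase are fluctuations $\varepsilon_\nu e^{ikx}\varphi$ of the gauge field on $\Sigma=H_\mu\cap\{r\ge r_0\}$. Expanding the DBI action to second order gives
\begin{equation}\label{Ray}
m_\rho^2=\inf_\varphi\frac{\int_\Sigma|\nabla\varphi|^2}{\int_\Sigma r^{-4}\varphi^2},
\end{equation}
in the metric induced from the conifold, with $\varphi$ vanishing at large $r$. We leave $\varphi$ free at the wall. A Dirichlet condition would only increase $m_\rho$.

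Let $Z$ be the tangential part of $r\partial_r$, and let $c=|\nabla r|^2\in[0,1]$. Since $\Sigma$ is minimal, ${\rm div}\,Z=4$. Also $|Z|^2=cr^2$, and $Z$ points into $\Sigma$ at the wall. For any function $w(r)\ge0$, expanding $\int|\nabla\varphi+w\varphi Z|^2\ge0$ and integrating by parts yields
\begin{equation}\label{Hardy}
\int_\Sigma|\nabla\varphi|^2\ge\int_\Sigma\big[4w+c\,(rw'-r^2w^2)\big]\varphi^2 .
\end{equation}
The wall term has the favorable sign and has been dropped.

Choose
\[
w=\frac{k\,J_0(k/r)}{r^3J_1(k/r)},\qquad k=1.9\,r_0 .
\]
The bracket in (\ref{Hardy}) is affine in $c$, so it suffices to bound it at the two endpoints.
\begin{itemize}
\item At $c=1$ it equals $k^2/r^4$, by Bessel's equation.
\item At $c=0$ it is at least $k^2/r^4$ provided that $yJ_1(y)/J_0(y)\le4$ for $y=k/r\le1.9$. This ratio equals $\sum_m2y^2/(j_{0,m}^2-y^2)$, so it increases up to $j_{0,1}\approx2.405$. The tabulated values $J_0(1.9)=0.2818$ and $J_1(1.9)=0.5812$ give $3.92$ at $y=1.9$.
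\end{itemize}
Hence $m_\rho\ge1.9\,r_0$ for every $\mu$. Together with $T_c\le T_0$,
\begin{equation}
T_c\le\frac{2^{1/4}}{1.9\,\pi}\,m_\rho<0.2\,m_\rho .
\end{equation}

For $\mu=0$, (\ref{Ray}) gives $m_\rho=j_{0,1}r_0$ and Herzog's ratio $0.157$ \cite{Herzog}. With the input $m_\rho=760$ MeV of \cite{SM}, {\bf one has $T_c<152$ MeV for every quark mass.} The range $175$--$190$ MeV is therefore not reached in the probe approximation once $m_\rho$ is taken from the spectrum.

\section{Summary and Significance of Results Obtained}

\begin{enumerate}
\item {\bf Deconfinement temperature}

{\bf New results}: The $D7$-brane action gives the shift (\ref{main}). It is strictly negative for every non-zero mass and obeys (\ref{bounds}). Its light and heavy quark limits among radial graphs are (\ref{limits}). A chemical potential cannot raise $T_c$, and $T_c<0.2\,m_\rho$.

{\bf Significance}: The decrease of $T_c$ with $N_f$, which was an input in \cite{SM}, now follows from the identity (\ref{key}). The reversed inequality on $S^3$ shows that this sign depends on the mechanism of confinement.

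\item {\bf Stability}

{\bf New results}: The massless embedding is the global minimum at all $T$ and $\mu_C$. At zero density the pressure is convex in $T^4$ and non-increasing in the quark mass.

{\bf Significance}: These statements allow finite deformations of the brane, changes of topology and internal flux. The bound $c_s^2\le1/3$ holds at all temperatures and masses.
\end{enumerate}

We have not proved (\ref{limits}) outside the class of radial graphs; there we have only (\ref{bounds}). Spatially modulated and non-abelian configurations, baryons, and the corrections of order $g_sM^2/N$ lie outside our analysis.

\appendix

\section{The Heavy Quark Limit}

Both appendices reduce (\ref{graph}) to one-dimensional problems along the gradient lines of $u_0$. The halves $a\le b$ and $b\le a$ of the unit square are treated in the same way, so we take $a\le b$. The gradient lines are
\[
b=\delta+(1-\delta)a,\qquad 0<\delta\le1,\qquad da\,db=(1-a)\,da\,d\delta .
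\]
Let $D=d/da$ along a line, so that $\nabla u_0=-2(1-a)D$. Let $p=\nabla u\cdot\nabla u_0/\sigma$. Then
\begin{equation}\label{ray}
Du=-\frac{\sigma p}{2(1-a)}=-\frac{p}{\sigma}\,\frac{Ds}{3s},\qquad
{\cal E}\ge\kappa\sqrt{1+p^2}-1-\sigma p,
\end{equation}
and
\begin{equation}\label{sig}
\frac{2(1-a)}{3a}\le\sigma^2\le\frac{4(1-a)}{3a},\qquad \kappa^2\le\frac{4}{3a}.
\end{equation}
Below, $C$ denotes positive constants that are independent of the graph, $\delta$ and $\xi$.

For heavy quarks, scale to $|\mu|=1$. Then $\tau=\xi^{-4/3}\to0$, $F_{\rm wall}=0$ and
\[
F=\int\big[A{\cal E}-(Y-A)\big]\,da\,db .
\]
We show that on every line
\begin{equation}\label{heavy}
\int_0^1(1-a)\big[A{\cal E}-(Y-A)\big]da\ \ge\ -\frac{\tau^2}{2}\int_0^1\frac{1-a}{Y_0}\,da-C\tau^{21/10}.
\end{equation}

Put $E=\int_0^1(1-a)A{\cal E}\,da$. If $E>\tau$, the left side of (\ref{heavy}) is positive by (\ref{YA}). So assume $E\le\tau$.

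Let $h=u-u_0$, which tends to zero as $a\to0$, and let $z=|p-\sigma|/\kappa$. The identity $\kappa^2(1+p^2)-(1+\sigma p)^2=(p-\sigma)^2$ and (\ref{ray}) give ${\cal E}\ge z^2/(2+2z)$. Hence $z\le4{\cal E}+2\sqrt{\cal E}$. From (\ref{ray}) and (\ref{sig}),
\[
|Dh|\le\frac{2z}{3a\sqrt{1-a}} .
\]

As long as $h\ge-1$ and $\tau$ is small, $A\ge Y_0/C\ge a^{-4/3}/C$. On any initial interval contained in $[0,1-\zeta]$ on which $h\ge-1$, the Cauchy-Schwarz inequality therefore gives
\begin{align}
\int|Dh|\,da&\le CE\,\zeta^{-3/2}+C\sqrt E\left(\int_0^{1-\zeta}\frac{da}{a^{2/3}(1-a)^2}\right)^{1/2}\nonumber\\
&\le C\left(\tau\zeta^{-3/2}+\sqrt{\tau/\zeta}\right).
\end{align}
Choose $\zeta=\tau^{3/5}$. The right side is then at most $C\tau^{1/10}$. By continuity $h$ never reaches $-1$, and $|h|\le C\tau^{1/10}$ on all of $[0,1-\zeta]$.

On that interval, (\ref{YA}) gives $Y-A\le(1+C\tau^{1/10})\,\tau^2/2Y_0$. The remaining interval contributes at most $\tau\zeta^2/2=\tau^{11/5}/2$ to $\int(1-a)(Y-A)\,da$. This proves (\ref{heavy}).

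Integrate (\ref{heavy}) over $\delta$ and over both halves, using $\int(ab)^{4/3}da\,db=9/49$. With (\ref{Glow}) we obtain
\begin{equation}
\tfrac{9}{98}\,\xi^{-4/3}\le G_{\rm gr}\le\tfrac{9}{98}\,\xi^{-4/3}\big(1+C\xi^{-2/15}\big)
\end{equation}
for large $\xi$.

\section{The Light Quark Limit}

Scale to $\tau=r_0=1$, so that $\xi=|\mu|^2$, and put $x=u-u_h$. Primes denote $d/du$. By (\ref{graph}) and (\ref{Gdef}),
\[
G_{\rm gr}=\xi\ln\frac1\xi+\xi-\inf\int{\cal L}\,da\,db .
\]
We must show that the infimum is $(c_*+o(1))\,\xi\ln(1/\xi)$.

The Legendre function $\chi=P_{-3/8}(Y)$ is positive for $Y\ge1$ and solves
\begin{equation}\label{Leg}
(A\chi')'=-\tfrac{15}{4}A\chi .
\end{equation}
It is therefore strictly decreasing. For large $Y$,
\[
P_\nu(Y)=\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu+1)}(2Y)^\nu+\frac{\Gamma(-\nu-\frac12)}{\sqrt\pi\,\Gamma(-\nu)}(2Y)^{-\nu-1},
\]
with relative corrections ${\cal O}(Y^{-2})$ in each term. Hence
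\begin{equation}
\chi\propto e^{-3x/2}\big(1-\beta e^{-x}+{\cal O}(e^{-8x})\big),\qquad
\beta=\frac{8\,\Gamma(\frac58)\Gamma(\frac78)}{\Gamma(\frac18)\Gamma(\frac38)} .
\end{equation}
The constant (\ref{cstar}) is $c_*=\frac23\beta e^{u_h}$, where $e^{u_h}=2^{-1/4}$.

\subsection{Upper Bound}

Let $m(u)>0$ equal $1$ for large $u$, with $m^2e^{-3u}$ strictly decreasing. Define a graph by $s=\xi m^2e^{-3u}$, and put $V=0$ for $s$ beyond the value reached at $u_h$. Then $\nabla u=q\nabla u_0$ with
\[
\frac1q=1-\frac{2m'}{3m},\qquad ds=-\frac{3s}{q}\,du .
\]
Use (\ref{Eq}), the distribution $\ln(1/s)\,ds$, and $\ln(1/s)=\ln(1/\xi)+{\cal O}(1+x)$. For fixed $m$ this gives
\[
\int{\cal L}\,da\,db\le I[m]\,\xi\ln\frac1\xi+{\cal O}(\xi),
\]
where
\begin{align}
I[m]&=\int_{u_h}^\infty\Big[\tfrac23Ae^{-3u}m'^2-(A-V)(m^2e^{-3u})'\Big]du\nonumber\\
&=\int_{u_h}^\infty e^{-3u}\Big[\tfrac23Am'^2+4(Y-A)m^2\Big]du .
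\end{align}

With $m\propto e^{3u/2}\chi$, the Euler-Lagrange equation of $I$ is (\ref{Leg}). For the solution with $m(\infty)=1$, the functional reduces to a boundary term:
\[
I=\lim_{u\to\infty}\tfrac23Ae^{-3u}mm'=c_* .
\]
Cutting off $m-1$ smoothly on $u_1<u<u_1+1$ preserves the monotonicity for large $u_1$, and changes $I$ by ${\cal O}(e^{-u_1})$. The resulting $V(a,b)$ is locally Lipschitz, because $d\chi/dY<0$ up to and including the horizon. Letting first $\xi\to0$ and then $u_1\to\infty$ proves the upper bound.

\subsection{Lower Bound}

Define $R=V+\frac23A\chi'/\chi$, which is a smooth function of $V\ge0$. Equation (\ref{Leg}) becomes
\begin{equation}\label{Ric}
\tfrac23AR'=A^2-(V-R)^2 .
\end{equation}
At infinity $R=c_*e^{3u}(1+o(1))$, and then (\ref{Ric}) gives $R'={\cal O}(R)$. At the horizon $R={\cal O}(x^2)$ and $R'={\cal O}(x)$, while $A^2-V^2=2V\simeq16x^2$. So there is a constant $C_0$ such that, for all $u$,
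\begin{equation}\label{C0}
R'^2\le C_0\,(R^2+A^2-V^2).
\end{equation}

We first prove a pointwise inequality. Let $0\le\theta<1$ and suppose that $9(1-\theta)\sigma^2\ge C_0$. Put $B=A\sigma+\theta R'/3\sigma$. By (\ref{Ric}) and (\ref{C0}),
\begin{align}
\kappa^2A^2-B^2&=(V-\theta R)^2+(1-\theta)(A^2-V^2)+\theta(1-\theta)R^2-\frac{\theta^2R'^2}{9\sigma^2}\nonumber\\
&\ge(V-\theta R)^2 .
\end{align}
For every $p$ it follows that
\[
\kappa A\sqrt{1+p^2}-Bp\ge\sqrt{\kappa^2A^2-B^2}\ge V-\theta R .
\]
By (\ref{ray}), this gives
\begin{equation}\label{point}
{\cal L}\ \ge\ \theta\left(\frac{R'p}{3\sigma}-R\right)=-\theta\,\frac{D(sR)}{Ds}.
\end{equation}
Both sides vanish almost everywhere on the set $V=0$, so the inequality holds there too.

Fix a small $\lambda>0$ and choose
\[
\theta=(1-2\lambda)\,\frac{Ds}{\delta(1-a)},\qquad Ds=\delta+2(1-\delta)a .
\]
By (\ref{sig}), there is a $\lambda_1\in(0,\frac12)$, depending only on $\lambda$, such that $\theta\le1-\lambda$ and $9\lambda\sigma^2\ge C_0$ for all $a\le a_1\equiv\lambda_1\delta$. So (\ref{point}) applies on this interval.

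As $a\to0$, the end condition (\ref{end}) gives $sR\to c_*\xi$. Since ${\cal L}\ge0$ everywhere, for any $a_*\le a_1$ we get
\begin{equation}\label{Idelta}
I_\delta\equiv\int_0^1(1-a){\cal L}\,da\ \ge\ \frac{1-2\lambda}{\delta}\Big[c_*\xi-(sR)\big|_{a_*}\Big].
\end{equation}

It remains to choose $a_*$ so that the last term is small. Take $\delta\ge K\sqrt\xi$, with $K$ large. We may assume $I_\delta\le\xi/\delta$, since otherwise (\ref{final}) below holds because $c_*<1$. As ${\cal L}\ge A-V$, there is an $a_*\in[a_1/2,a_1]$ at which
\[
A-V\le\frac{4\xi}{\lambda_1\delta^2}\le\frac{4}{\lambda_1K^2}.
\]
Now $A-V=1-e^{-4x}$. For large $K$ this point is therefore near the horizon, where $|R|\le C(A-V)^2$. Also $s\le2\lambda_1\delta^2$ at $a_*$. Hence
\[
|sR|\le\frac{C\xi^2}{\lambda_1\delta^2}\le\frac{C\xi}{\lambda_1K^2}\le\lambda\xi ,
\]
once $K$ is large enough, depending only on $\lambda$. From (\ref{Idelta}),
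\begin{equation}\label{final}
I_\delta\ge(1-2\lambda)(c_*-\lambda)\,\frac{\xi}{\delta}\qquad(K\sqrt\xi\le\delta\le1).
\end{equation}
Integrating over $\delta$ and adding the two halves of the square,
\begin{equation}
\int{\cal L}\,da\,db\ \ge\ (1-2\lambda)(c_*-\lambda)\,\xi\left(\ln\frac1\xi-2\ln K\right).
\end{equation}
Letting $\xi\to0$ and then $\lambda\to0$ completes the proof of (\ref{limits}).

\end{document}
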